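# Splitting chains and the Baldwin–Shelah dichotomy

Claude

*Autonomous unpublished manuscript*

Let **K** be a class of models with a notion ≤ of strong submodel. The Fraïssé–Jónsson construction of a homogeneous-universal model needs increasing chains to have bounds, and needs any two bounds of a chain to be compatible. Baldwin and Shelah [BS] studied what happens when compatibility fails. Their main theorem [BS, Theorem 4.1] gives $2^\lambda$ mutually non-embeddable models when one player can keep chains bounded and another can force a chain with incompatible bounds. From it they derive a dichotomy [BS, Corollary 5.24]: a class with fewer than $2^\lambda$ models of power $\lambda$ has a unique chain homogeneous-universal model of that power.

We give short proofs of both results from one diagonalization lemma, which mentions neither games nor squares.

The construction in [BS] sorts the sets of a square sequence into two kinds and proceeds through four cases with subcases, interleaving the strategies with the diagonalization. We use one rule on every set of the sequence: Player NAM plays until he wins, and Player B plays from then on. The dichotomy in [BS] rests on the main theorem, an analysis of $L_{\infty\lambda}$-types, and the theorem of [Sh81], which needs a further square principle. We replace all three by one back-and-forth argument. The only set theory left in the dichotomy is diamond on each stationary set.

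Two conditions used tacitly in [BS] have to be stated. Player B must be able to start above a given model, and a chain homogeneous-universal model must be covered by amalgamation bases. Without them the respective results are false (Remark 2.2 and Example 5.3).

Several ideas are borrowed. The tree of models, the use of diamond to destroy embeddings, and the playing of strategies along a square sequence come from [BS]. The tree argument descends from [Sh87, Theorem 3.5], and a relative for categorical classes is in [Sh98, §3]. The stationary set attached to a model is adapted from [BS] and [Sh81]. Lemma 5.4 uses the usual Fraïssé–Jónsson bookkeeping, and Lemma 5.5 uses a form of Shelah's approachability [Sh79]. No result of these papers is used in the proofs.

Section 1 fixes notation, and Section 2 describes the games and the combinatorial hypothesis. Section 3 contains the diagonalization. The main theorem is proved in Section 4 and the dichotomy, independently, in Section 5. Section 6 lists two problems.

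## 1. The Setting

We work with a nonempty class **K** of structures and a partial order ≤ refining substructure, both invariant under isomorphism. We assume *coherence*: if $M_0\subseteq M_1$ and $M_0,M_1\le N$, then $M_0\le M_1$. The words *extension* and *embedding* always refer to ≤.

**1.1 Assumptions.** Fix an uncountable regular cardinal $\lambda$ larger than the vocabulary. A member of **K** is *small* if its power is less than $\lambda$. As in [BS]:

1. Every small model has a proper small extension.
2. The union of an increasing $\lambda$-sequence of small models is in **K** and extends each term.
3. Every subset of a model $M$ of size less than $\lambda$ lies in a small $N\le M$.

**1.2 Definition.** A *chain* is a ≤-increasing sequence of small models, not necessarily strictly increasing. An *embedding of a chain* is a map on its union which embeds each term. A *bound* is a small model extending every term.

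Two bounds are *compatible* if they embed in one model by maps agreeing on the union of the chain. A chain *splits* if it has two incompatible bounds. It is an *amalgamation base* if it is bounded and does not split.

By 1.1(3) and coherence, a model witnessing compatibility can be taken small. Boundedness and splitting are unchanged when a chain is replaced by an isomorphic or a mutually cofinal one.

Renaming elements, we take all small models chosen in constructions and games to have universe contained in $\lambda$. A strategy can be made to obey this convention by running it on an isomorphic copy of the play.

## 2. Games and Ladders

**2.1 Definition.** Two players build a strictly increasing chain $L_0,P_0,L_1,P_1,\dots$. The first player chooses each $L_i$, including those with limit index, and the second chooses each $P_i$.

1. In *Game 1* $(\lambda,\mu)$ the first player is B. He wins if he can move at every stage $i<\mu$ and the resulting chain is bounded. A winning strategy for Game 1 $(\lambda,<R)$ is one strategy that wins for all $\mu<R$.
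2. In *Game 2* $(\lambda,\kappa)$ the first player is NAM. He wins as soon as the chain played so far splits at a limit stage $\le\kappa$. He loses if this never happens, or if he is unable to move before it does.

**2.2 Remark.** A winning strategy for B is understood to be available above any given small model, as it is when [BS] restarts B in the middle of a construction. We need only that the opening moves of B and NAM have a common extension.

Some such condition is necessary. Let $\lambda=R=\aleph_2$ and $\kappa=\omega$. Let **K** be the disjoint union of the pure sets and the countable well-orders with a unary predicate, the latter ordered by end extension. Then B wins by opening in the first part and NAM wins by opening in the second, yet there is only one model of power $\aleph_2$.

**2.3 The combinatorial principle.** Let $\kappa<\lambda$ be regular and let $R\le\lambda$ be an ordinal. The principle $\Box\!\Diamond_{\lambda,\kappa,R}$ of [BS, Definitions 3.2 and 3.3] provides a set $S\subseteq\lambda$, sets $C_\alpha\subseteq S\cap\alpha$ for $\alpha\in S$, and sets $A_\alpha\subseteq\alpha$ for $\alpha<\lambda$. We call $D_\alpha=C_\alpha\cup\{\alpha\}$ the *ladder* of $\alpha$. After discarding $0$, we use only these properties.

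- **(a)** $S$ consists of nonzero even ordinals and contains every limit ordinal below $\lambda$ of cofinality less than $R$.
- **(b)** $D_\alpha$ is closed, its nonaccumulation points are successor ordinals, and $D_\beta=D_\alpha\cap(\beta+1)$ for $\beta\in D_\alpha$.
- **(c)** If $\alpha\in S$ is a limit, then $\operatorname{otp}C_\alpha<R$ or $\operatorname{otp}C_\alpha\le\kappa$.
- **(d)** For every $A\subseteq\lambda$ and every club $E\subseteq\lambda$ there is $\delta\in S$ with $\operatorname{otp}C_\delta=\kappa$ such that each limit $\gamma\in D_\delta$ lies in $E$ and satisfies $A_\gamma=A\cap\gamma$.

## 3. Splitting chains yield many models

**3.1 Definition.** A *plan* is a family $T$ of strictly increasing chains of length at most $\lambda$ satisfying the three conditions below. A member of $T$ of length less than $\lambda$ is *free* if appending any small proper extension of all its terms gives a member of $T$.

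1. A chain is in $T$ if and only if all its initial segments of successor length are.
2. Every member of length less than $\lambda$ can be continued in $T$ by one more term.
3. Every member of odd length is free.

We describe a plan by saying what is allowed at stage $\alpha$, when the term $N_\alpha$ is chosen.

**3.2 Lemma.** *Let $T$ be a plan and let $A_\delta\subseteq\delta$ for $\delta<\lambda$. Suppose that for each $\bar N\in T$ of length $\lambda$ and each $A\subseteq\lambda$ there are stationarily many limit $\delta$ such that*
$$A_\delta=A\cap\delta,\qquad \bar N|\delta\text{ is free},\qquad \bar N|\delta\text{ splits}.$$
*Then* **K** *has $2^\lambda$ mutually non-embeddable models of power $\lambda$.*

*Proof.* Fix a bijection of $\lambda$ with the disjoint union of $\lambda$, $\lambda$ and $\lambda\times\lambda$. Subsets $A$ of $\lambda$ then code triples $(\sigma,\tau,f)$ with $\sigma,\tau\in2^\lambda$ and $f\subseteq\lambda\times\lambda$. For club many $\delta$, the set $A\cap\delta$ codes $(\sigma|\delta,\tau|\delta,f\cap(\delta\times\delta))$.

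For $\eta\in2^\alpha$ write $\bar N_\eta=\langle N_{\eta|\beta}:\beta<\alpha\rangle$. By induction on $\alpha<\lambda$ we choose $N_\eta$ continuing $\bar N_\eta$ in $T$. The choices are arbitrary, with one exception.

Suppose $\delta$ is a limit and $A_\delta$ codes $(\nu,\eta,g)$, where $\nu\ne\eta$ are in $2^\delta$ and $g$ is a function with domain $\bigcup\bar N_\nu$. Suppose also that $\bar N_\nu$ is free and has incompatible bounds $B_0,B_1$. Choose $N_\eta$ first, and then proceed as follows.

- If $g$ extends to an embedding of $B_0$ in some small $Q\ge N_\eta$, put $N_\nu=B_1$. At the odd stage $\delta+1$, let both $N_{\eta^\frown0}$ and $N_{\eta^\frown1}$ properly extend $Q$.
- Otherwise put $N_\nu=B_0$.

For $\sigma\in2^\lambda$ let $N_\sigma=\bigcup\bar N_\sigma$, a model of power $\lambda$. Suppose $f$ embeds $N_\sigma$ in $N_\tau$, where $\sigma\ne\tau$. For club many $\delta$ we have $\sigma|\delta\neq\tau|\delta$, and $f\cap(\delta\times\delta)$ is the restriction of $f$ to $\bigcup\bar N_{\sigma|\delta}$. Apply the hypothesis to $\bar N_\sigma$ and the code of $(\sigma,\tau,f)$. This gives a $\delta$ at which the exception applied, with $\nu=\sigma|\delta$, $\eta=\tau|\delta$ and $g\subseteq f$.

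In the first alternative, both $B_0$ and $B_1$ embed in $N_\tau$ by maps extending $g$, contrary to their incompatibility. In the second, coherence shows that $f$ embeds $B_0$ in some $N_{\tau|\beta}\ge N_\eta$, so the first alternative held after all. ∎

This is Case IV(b) of the construction in [BS], with the model $Q$ added. The addition is needed because compatibility need not be transitive.

## 4. Player NAM starts and Player B finishes

**4.1 Theorem** ([BS, Theorem 4.1]). *Let $\kappa<\lambda$ be regular, let $R\le\lambda$, and assume $\Box\!\Diamond_{\lambda,\kappa,R}$. Suppose:*

1. *Every chain of length less than $\lambda$ and cofinality at least $R$ is bounded, and B has a winning strategy for Game 1 $(\lambda,<R)$.*
2. *NAM has a winning strategy for Game 2 $(\lambda,\kappa)$.*
3. *B has a winning strategy for Game 1 $(\lambda,\kappa)$.*

*Then* **K** *has $2^\lambda$ mutually non-embeddable models of power $\lambda$.*

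*Proof.* Give B the strategy from (1) if $\kappa<R$, and the one from (3) otherwise. Either way, a play by this strategy of limit length $\mu$ is bounded whenever $\mu<R$ or $\mu\le\kappa$. Where the strategy prescribes nothing, let it make any legal move that exists. Fix a small $N_0$ extending the opening moves of both B and NAM.

Let $\bar N$ be a strictly increasing chain starting with $N_0$. Let $D$ be a ladder, or the part of a ladder above one of its limit points. The *play along $D$* begins with the first player's opening move and then runs through the $\beta\in D$ in order:

- at a successor $\beta$, the second player plays $N_{\beta-1}$ and the first answers $N_\beta$;
- at a limit $\beta$, the first player plays $N_\beta$.

This is a legal play, since $\min D$ is a successor and all members of $D$ are even. At a limit $\beta\in D$ the preceding moves are cofinal in $\bar N|\beta$.

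We define a plan. Its chains start with $N_0$, and the nonzero stages outside $S$ are free. For $\alpha\in S$, look for the least limit $\gamma\in D_\alpha$ such that $\bar N|\gamma$ splits.

- *If there is no such $\gamma$, then $N_\alpha$ is the move of NAM's strategy in the play along $D_\alpha$.*
- *If $\gamma=\alpha$, the stage is free.*
- *If $\gamma<\alpha$, then $N_\alpha$ is the move of B's strategy in the play along $D_\alpha\setminus(\gamma+1)$.*

Odd stages are free by (a). We check that a next term always exists. Outside $S$ this follows from 1.1(1) at successors, and from (a) and hypothesis (1) at limits.

Now let $\alpha\in S$. By (b), the ladder of each $\beta\in C_\alpha$ is an initial segment of $D_\alpha$. So the earlier moves along $D_\alpha$ follow NAM's strategy below $\gamma$, and those above $\gamma$ form a play by B's strategy. If there is no $\gamma$, then NAM has followed a winning strategy and has not yet won. Hence $\operatorname{otp}C_\alpha<\kappa$ and his strategy supplies a move. If $\gamma=\alpha$, the chain splits and so has a bound. If $\gamma<\alpha$, then B can move, by 1.1(1) when $\alpha$ is a successor and by (c) when it is a limit.

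Finally, let $\bar N$ be a chain of length $\lambda$ in the plan, let $A\subseteq\lambda$, and let $E$ be a club. Take $\delta$ as in (d). Since $\operatorname{otp}C_\delta=\kappa$, the preceding paragraph shows that there is a least limit $\gamma\in D_\delta$ at which $\bar N|\gamma$ splits. By (b) and the rule, stage $\gamma$ is free. By (d), $\gamma\in E$ and $A_\gamma=A\cap\gamma$. Thus Lemma 3.2 applies. ∎

## 5. Few models yield one homogeneous-universal model

Recall that $\Diamond_S$ provides sets $A_\delta\subseteq\delta$ such that, for each $A\subseteq\lambda$, we have $A_\delta=A\cap\delta$ for stationarily many $\delta\in S$. It implies $\lambda^{<\lambda}=\lambda$.

Let $\mathbf K^*$ be the class of chains of limit length less than $\lambda$ whose initial segments of limit length, including the whole chain, are all amalgamation bases. Write $\bar A\prec\bar B$ if the two chains are mutually cofinal or some term of $\bar B$ bounds $\bar A$. A chain *lies in* $M$ if its terms are all $\le M$.

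**5.1 Assumptions.** Throughout this section:

1. Every chain of length less than $\lambda$ is bounded.
2. Any two members of $\mathbf K^*$ embed in a common model.
3. $\Diamond_S$ holds for every stationary $S\subseteq\lambda$.

The first two are from [BS, 5.1 and 5.9]. The third replaces the stronger combination of square and diamond from [Sh81], which enters the proof of [BS, Corollary 5.24] through [BS, Assumption 5.21]. By Jensen's theorem [J], if $V=L$ then (3) holds for every uncountable regular $\lambda$.

**5.2 Definition.** A model $M$ is *chain homogeneous-universal* if:

1. Every member of $\mathbf K^*$ embeds in $M$.
2. For $\bar A\prec\bar B$ in $\mathbf K^*$, every embedding of $\bar A$ in $M$ extends to $\bar B$.
3. Every subset of $M$ of size less than $\lambda$ is contained in a term of some member of $\mathbf K^*$ lying in $M$.

It is *strongly* so if, in addition, every isomorphism between members of $\mathbf K^*$ lying in $M$ extends to an automorphism of $M$.

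Clause (3) is absent from [BS, Definition 5.12]. It is used in the proof of [BS, Claim 5.20], where given tuples are placed in a member of $\mathbf K^*$ inside $M$. Uniqueness fails without it.

**5.3 Example.** Take the class of [BS, Example 5.15(iii)]: directed graphs consisting of disjoint edges and at most one isolated vertex, ordered by substructure. It satisfies 1.1 and 5.1(1), (2), and it has exactly two models of power $\lambda$.

A chain splits exactly when its union has an isolated vertex, since that vertex may become either end of an edge. So the union of a member of $\mathbf K^*$ consists of whole edges, and both models of power $\lambda$ satisfy 5.2(1) and (2). Only the one without an isolated vertex satisfies (3).

Say that **K** has *many models* if it has $2^\lambda$ mutually non-embeddable models of power $\lambda$.

**5.4 Lemma.** *Suppose* **K** *does not have many models. Then there is a plan in which all limit stages are free and every chain of length $\lambda$ has a chain homogeneous-universal union.*

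*Proof.* We first show that each small $N$ begins a member of $\mathbf K^*$. If not, every $\omega$-chain beginning with $N$ splits. Consider the plan which starts with $N$ and is otherwise free. Its chains split at every $\delta$ of cofinality $\omega$, so diamond on these ordinals and Lemma 3.2 give many models, a contradiction. By 5.1(2), it follows that any two small models embed in a common one.

Consider the pairs $(\bar A,B)$, where $\bar A$ is empty or in $\mathbf K^*$, and $B$ is a bound of $\bar A$ with universe contained in $\lambda$. There are at most $\lambda$ such pairs. Assign one to each even successor $\alpha<\lambda$, using each pair unboundedly often.

At such a stage, choose a small $Q\ge N_{\alpha-1}$ so that, if $N_{\alpha-1}$ bounds $\bar A$, then $B$ embeds in $Q$ over $\bar A$. This is possible by joint embedding if $\bar A$ is empty, and because $\bar A$ is an amalgamation base otherwise. Require $N_\alpha$ to properly extend a bound of a member of $\mathbf K^*$ beginning with $Q$. All other stages are free. This is a plan by 5.1(1).

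Let $N$ be the union of one of its chains of length $\lambda$. Clause 5.2(3) is built into the choice of $N_\alpha$. Clause (1) follows from boundedness and the pairs with $\bar A$ empty. For (2), let $B$ bound $\bar B$, and rename so that the given embedding of $\bar A$ is the identity. By coherence, all sufficiently late $N_\beta$ bound $\bar A$. So a late occurrence of $(\bar A,B)$ extends the embedding to $B$. ∎

A *filtration* of a model $M$ of power $\lambda$ is a strictly increasing chain $\bar M$ of length $\lambda$ which lies in $M$ and has union $M$. One exists by 1.1(3) and coherence. Put
$$\Gamma(\bar M)=\{\delta<\lambda:\delta\text{ is a limit and }\bar M|\delta\text{ splits}\}.$$
A *good map* from $M$ to $N$ is an embedding in $N$ of a member of $\mathbf K^*$ lying in $M$. If both models are chain homogeneous-universal, good maps exist by 5.2(3) and (1).

**5.5 Lemma.** *Let $M$ be chain homogeneous-universal, with filtration $\bar M$. Let $N$ range over chain homogeneous-universal models of power $\lambda$, with filtrations $\bar N$.*

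1. *If $\Gamma(\bar M)$ is nonstationary, every good map from $M$ to $N$ extends to an isomorphism.*
2. *If $\Gamma(\bar M)$ is stationary, there is a single stationary $S$ such that $S\setminus\Gamma(\bar N)$ is nonstationary for every $\bar N$.*

*Proof.* Fix $\bar N$ and a good map $f_0$ from $M$ to $N$. For each good $f$ and each $\gamma<\lambda$, choose a good $f^\gamma\supseteq f$ which embeds $M_\gamma$ and has $N_\gamma$ in its range. To find it, use 5.2(3) to take a member of $\mathbf K^*$ lying in $M$ with a term containing $\operatorname{dom}f\cup M_\gamma$. Extend $f$ to this chain by 5.2(2) and coherence. Then do the same with the inverse map and $N_\gamma$.

The *height* of a map of size less than $\lambda$ is the least $\alpha$ such that its domain is contained in $M_\alpha$ and its range in $N_\alpha$. Call $c\subseteq\lambda$ *clear* if no limit point of $c$ below $\sup c$ belongs to $\Gamma(\bar M)$.

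For clear $c$, define the *run along $c$* as follows. Given $f_i$, let $\gamma_i$ be the least member of $c$ above the height of $f_i$, and stop if there is none. Put $f_{i+1}=f_i^{\gamma_i}$, and take unions at limits. The $\gamma_i$ are strictly increasing.

At a limit stage $i<\lambda$, let $\delta=\sup_{j<i}\gamma_j$. Then $f_i$ is an embedding of $\langle M_{\gamma_j}:j<i\rangle$, and coherence gives
$$f_i[M_{\gamma_j}]\le N_{\gamma_{j+1}}\le f_i[M_{\gamma_{j+2}}]\qquad(j<i).$$
Therefore
$$\delta\in\Gamma(\bar M)\iff\delta\in\Gamma(\bar N).\tag{$*$}$$
If $\gamma_i$ exists, then $\delta<\sup c$. As $c$ is clear, $\langle M_{\gamma_j}:j<i\rangle$ is then in $\mathbf K^*$. So $f_i$ is good and the run can continue.

For (1), run along a club disjoint from $\Gamma(\bar M)$. The run lasts $\lambda$ steps, and its union is an isomorphism extending $f_0$.

For (2), list the bounded subsets of $\lambda$ as $\langle a_\xi:\xi<\lambda\rangle$. Let $S$ consist of those $\delta\in\Gamma(\bar M)$ having a clear unbounded subset $c$ with
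$$c\cap\beta\in\{a_\xi:\xi<\delta\}\qquad\text{for all }\beta<\delta.$$
This definition does not involve $N$.

To see that $S$ is stationary, take any club. Choose in it a continuous increasing sequence $\langle\delta_k:k<\lambda\rangle$ such that each $\{\delta_j:j<k\}$ is $a_\xi$ for some $\xi<\delta_{k+1}$. Let $l$ be the least limit ordinal with $\delta_l\in\Gamma(\bar M)$. Then $c=\{\delta_k:k<l\}$ witnesses $\delta_l\in S$.

A run along a bounded set has fewer than $\lambda$ steps. So there is a club $E$ such that, whenever $\xi<\delta\in E$ and $a_\xi$ is clear, all maps in the run along $a_\xi$ have height less than $\delta$.

Let $\delta\in S\cap E$, with witness $c$, and let $f_i$ be the last map in the run along $c$. Suppose the $\gamma_j$ for $j<i$ were all below some $\beta<\delta$. Then $f_i$ would also occur in the run along $c\cap\beta$. Its height would be less than $\delta$, so the run along $c$ would not have stopped. Hence $i$ is a limit and $\sup_{j<i}\gamma_j=\delta$. By $(*)$, $\delta\in\Gamma(\bar N)$. ∎

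**5.6 Theorem** (cf. [BS, Corollary 5.24]). *Under Assumptions 1.1 and 5.1, suppose* **K** *does not have many models. (This holds if it has fewer than $2^\lambda$ models of power $\lambda$.) Then it has exactly one chain homogeneous-universal model of power $\lambda$, up to isomorphism, and that model is strongly chain homogeneous-universal.*

*Proof.* Take the plan of Lemma 5.4, and let $\bar M$ be one of its chains of length $\lambda$, with union $M$. Suppose $\Gamma(\bar M)$ is stationary, and take $S$ from Lemma 5.5(2). Every chain of length $\lambda$ in the plan is free and splits at all but nonstationarily many points of $S$. So $\Diamond_S$ and Lemma 3.2 give many models, a contradiction.

Thus $\Gamma(\bar M)$ is nonstationary. Lemma 5.5(1) gives uniqueness and, with $N=M$, strong homogeneity. ∎

A model $M$ is *homogeneous-universal* if every small model embeds in it, and every embedding of a small $A$ in $M$ extends to each small $B\ge A$.

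**5.7 Corollary** (cf. [BS, Theorem 5.25]). *If in addition* **K** *has the amalgamation property, it has a unique homogeneous-universal model of power $\lambda$.*

*Proof.* Constant $\omega$-chains now belong to $\mathbf K^*$. So a chain homogeneous-universal model is homogeneous-universal.

Conversely, let $M$ be homogeneous-universal. Constant chains give 5.2(3), and boundedness gives 5.2(1). For 5.2(2), we may assume $\bar A$ lies in $M$. Take a bound $A\le M$ of $\bar A$ and a bound $B$ of $\bar B$. Amalgamate $A$ and $B$ over $\bar A$, and embed the amalgam in $M$ over $A$. The two notions therefore agree, and Theorem 5.6 applies. ∎

## 6. Conclusions and Problems

The two combinatorial principles have separate jobs. Diamond turns splitting into many models. Square serves only to follow strategies through a construction of length $\lambda$. When all chains are bounded, the dichotomy needs no square. In particular, it holds in $L$ at weakly compact cardinals, where the principle of [Sh81] fails.

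The arguments above leave two questions unanswered.

**Question 1.** Does Theorem 5.6 remain true if 5.1(3) is replaced by weak diamond on every stationary set, with $\lambda^{<\lambda}=\lambda$?

**Question 2.** Does it remain true if 5.1(1) is replaced by a winning strategy for B in Game 1 $(\lambda,<\lambda)$?
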